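\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\cI{{\cal I}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\LARGE\bf Stable interactions of Pais--Uhlenbeck\\[6pt] oscillators with conformal\\[8pt] Newton--Hooke symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.7cm

\begin{abstract}\noindent
The free Pais--Uhlenbeck oscillator with frequencies $\omega,3\omega,\dots,(2n-1)\omega$ is invariant under the $l$--conformal Newton--Hooke group with $l=n-\frac12$. It is shown that the whole symmetry survives in interacting systems all of whose motions are bounded. For any $n\ge2$, any dimension and any number of particles $N\ge 2$, a family of such Hamiltonian interactions is constructed which depends on an arbitrary function. An analytic Lagrangian model with one extra conformal mode is also given. In contrast, no conformal potential is stable. For pair couplings of one sign in two or more dimensions, there are collision--free solutions which grow exponentially.
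\end{abstract}

\vspace{0.5cm}
\noindent
{\bf 1. Introduction}\\

\noindent
The energy of a nondegenerate higher derivative system is unbounded from below, and an interaction may feed its positive and negative energy modes without limit \cite{W}. The usual testing ground for this instability is the Pais--Uhlenbeck (PU) oscillator \cite{PU}. Interactions are known for which the ghost modes do no harm, either near an equilibrium \cite{S} or for all initial data \cite{KLS,DMV} (for a review see \cite{S2}). Those models were not designed to preserve the spacetime symmetries of the free oscillator.

These symmetries were determined by Andrzejewski, Galajinsky, Gonera and Masterov \cite{AGGM}. They showed that the free PU oscillator of order $2n$ admits the $l$--conformal Newton--Hooke (NH) group \cite{NOR,GM}, $l=n-\frac12$, when its frequencies are $\omega,3\omega,\dots,(2n-1)\omega$. As the main open problem they asked whether an interaction can preserve this symmetry and keep the classical motion stable.

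Two lines of later work come close to this question. Masterov \cite{M}, building on \cite{GM3}, obtained bounded PU--like motion with $l$--conformal Galilei symmetry in the background of a conformal mode. His equations are not Lagrangian, the oscillator does not act back on the background, and the accelerations are realized by transformations which depend on the background. Baranovsky \cite{B} found the many--body potentials which preserve the $l$--conformal NH group in its original realization, and left their stability open. The fourth order one--dimensional case was related to the Weierstrass function in \cite{FM}.

The purpose of this work is to answer the question of \cite{AGGM} for every $n\ge2$. We call a system {\it stable} if each of its solutions exists for all times and is bounded in phase space. For $N\ge2$ oscillators in $d\ge1$ dimensions we prove the following.
\begin{itemize}
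\item[(i)] There is an infinite--dimensional family of stable interacting Hamiltonian systems with the full $l$--conformal NH symmetry and no extra degrees of freedom. At small coupling they are smooth nonlinear deformations of the PU equations, invariant under exactly the transformations of \cite{AGGM}. The free result is the case of zero coupling.
\item[(ii)] If $d(N-1)\ge2$ and one second order variable is added, there is a stable invariant model with a local analytic Lagrangian.
\item[(iii)] None of the nonzero potentials of \cite{B} is stable. For a large class of them, including all pair potentials with couplings of one sign in $d\ge2$, there are global collision--free solutions which grow exponentially.
\end{itemize}

In Sect.~2 we recall the symmetry, write it in Hamiltonian form and define conformal interactions. Statements (i), (ii) and (iii) are made precise and proved in Sects.~3, 4 and 5, respectively. Sect.~6 contains a summary and some open problems.

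\vspace{0.5cm}
\noindent
{\bf 2. The $l$--conformal NH symmetry and conformal interactions}\\

\noindent
We set $\omega=1$ and write
\be
m=2l=2n-1\ge3,\qquad \Pi=\prod_{k=1}^n\left(\frac{d^2}{dt^2}+\omega_k^2\right),\qquad \omega_k=2k-1.
\ee
The kernel of $\Pi$ consists of the forms of degree $m$ in $\cos t$ and $\sin t$. Free oscillators $x_a\in\R^d$ with masses $\mu_a>0$, $a=1,\dots,N$, have the Lagrangian $-\frac12\sum_a\mu_a\,x_a\cdot\Pi x_a$. According to \cite{AGGM}, the action is invariant under
\be\label{sym}
\delta x_a=\xi\dot x_a-l\dot\xi x_a+\varphi+\Omega x_a,\qquad \xi\in{\rm span}\{1,\cos2t,\sin2t\},
\ee
where $\Pi\varphi=0$ and $\Omega\in so(d)$. These transformations form the $l$--conformal NH algebra. We shall also need the finite form of its conformal part. If $\tau$ belongs to the group generated by the vector fields $\xi\partial_t$, then
\be\label{cov}
q(\tau(s))=\tau'(s)^l\,p(s)\quad\Rightarrow\quad \tau'(s)^{l+1}(\Pi q)(\tau(s))=(\Pi p)(s).
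\ee

In mass--weighted Jacobi coordinates the Lagrangian is $-\frac12X\cdot\Pi X-\frac12y\cdot\Pi y$. Here $X$ describes the center of mass and $y\in\R^r$, $r=d(N-1)$, is the relative position. The shifts $\varphi$ act on $X$ alone. Hence an interaction which involves only $y$, and which respects the conformal transformations and rotations, respects all of (\ref{sym}). The center of mass remains free and bounded, and we omit it from now on.

Define $z_0=y$ and
\be\label{rec}
z_{j+1}=\dot z_j+j(m+1-j)z_{j-1},\qquad j=0,\dots,m.
\ee
If a component of $y$ equals $\psi^m$ with $\ddot\psi=-\psi$, the same component of $z_j$ is $\frac{m!}{(m-j)!}\psi^{m-j}\dot\psi^j$ for $j\le m$, and it vanishes for $j=m+1$. Such powers span the kernel of $\Pi$, so $z_{m+1}=\Pi y$. We take $z=(z_0,\dots,z_m)$ as phase space coordinates, with the bracket $\{z_j,f\}=(-1)^j\partial f/\partial z_{m-j}$, and introduce
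\be
\begin{gathered}
h=\frac12\sum_{k=1}^m(-1)^{k+1}z_k\cdot z_{m+1-k},\qquad
D=\frac12\sum_{k=0}^m(-1)^k(l-k)\,z_k\cdot z_{m-k},\\
K=\frac12\sum_{k=0}^{m-1}(-1)^k(k+1)(m-k)\,z_k\cdot z_{m-1-k}.
\end{gathered}
\ee
One has $\{z_m,h\}=0$ and
\be\label{act}
\begin{gathered}
\{z_j,h\}=z_{j+1}\quad(j<m),\qquad \{z_j,D\}=(l-j)z_j,\\
\{z_j,K\}=-j(m+1-j)z_{j-1},
\end{gathered}
\ee
from which the $so(2,1)$ relations follow:
\be\label{so}
\{K,h\}=2D,\qquad\{D,h\}=h,\qquad\{K,D\}=K.
\ee
By (\ref{rec}) and (\ref{act}), the free Hamiltonian is $H_0=h+K$, and its flow is $2\pi$--periodic. It splits as $H_0=\sum_k(-1)^{k+1}E_k$, where $E_k\ge0$ is the energy of an isotropic oscillator of frequency $\omega_k$ in $\R^r$ \cite{PU,AGGM}.

Let us keep the bracket and the generators $K$, $D$, and deform the Hamiltonian to
\be
H=h+U+K,
\ee
with a rotation invariant function $U(z)$. The relations (\ref{so}) hold for $h+U$ in place of $h$ if and only if
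\be\label{conf}
\{U,K\}=0,\qquad\{U,D\}=-U.
\ee
We call such $U$ a {\it conformal interaction}. For any of them $\dot K=2D$ and $\dot D=H-2K$. Therefore the charges
\be\label{Q}
Q_\xi=\xi H-\dot\xi D+\tfrac12\ddot\xi K
\ee
are conserved, and $\{y,Q_\xi\}=\xi\dot y-l\dot\xi y$, as in (\ref{sym}). The Casimir function $\cI=(h+U)K-D^2$ is conserved too. The point $(K,D)$ moves with angular frequency $2$ along the circle
\be\label{circ}
HK=\cI+D^2+K^2.
\ee

For a potential $U=V(y)$, the conditions (\ref{conf}) say that $V$ is homogeneous of degree $-1/l$, in agreement with \cite{B}. Such a potential is singular at the origin. More generally, {\it no nonzero conformal interaction is analytic at $z=0$}. Indeed, suppose that $U$ is smooth there. Each homogeneous term of its Taylor series obeys (\ref{conf}) and lies in a finite--dimensional representation of $so(2,1)$. By (\ref{act}) the bracket with $K$ raises the $D$--weight, so a nonzero term would be a highest weight vector of weight $-1$, which is impossible. Thus a conformal interaction is either nonsmooth or flat at the origin.

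\vspace{0.5cm}
\noindent
{\bf 3. Stable interactions without extra degrees of freedom}\\

\noindent
Our aim in this section is to find smooth solutions of (\ref{conf}) which give stable dynamics. We use the splitting of conformal mechanics into radial and angular parts, in which the Casimir function is the angular Hamiltonian \cite{HKLN}. The new difficulty is that here $K$ is indefinite and the angular part of phase space need not be compact.

Let $G=SL(2,\R)$ be the linear group generated by the flows of $h$, $D$, $K$. Let $B$ be the subgroup generated by $D$ and $K$, and $O$ the circle generated by $H_0$. The Iwasawa decomposition reads $G=BO$. The flow of $K$ for a time $\kappa$ sends $(K,D)$ to $(K,D-\kappa K)$, and the flow of $D$ for a time $\sigma$ sends it to $(e^\sigma K,D)$. Hence the region $K\ne0$ is diffeomorphic to $B\times\Sigma$, where
\be
\Sigma=\{z:\ |K|=1,\ D=0\}.
\ee
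Integrating (\ref{act}), one finds the projection $\zeta$ onto $\Sigma$:
\be
\zeta_j(z)=|K|^{j-l}\sum_{i=0}^j\binom ji\frac{(m-j+i)!}{(m-j)!}\left(-\frac DK\right)^iz_{j-i}.
\ee

The free Casimir function $\cI_0=hK-D^2$ is $G$--invariant, and $K\neq 0$ wherever $\cI_0>0$. The region $\cI_0>0$ is not empty. To see this, consider the free motion
\be\label{mode}
y=y_*\cos3t,\qquad y_*\ne0.
\ee
Along it $K$ can contain only the frequencies $0$ and $6$, while $\ddot K+4K=2H_0$. So $K=h=\frac12H_0$ and $D=0$, which gives $\cI_0=\frac14E_2^2>0$.

Let $F$ be any smooth rotation invariant function on $\Sigma$ whose support $S$ is compact and lies in the region $\cI_0>0$. We put
\be\label{U}
U=\frac{F(\zeta(z))}{K}\quad{\rm for}\ K\ne0,\qquad U=0\quad{\rm for}\ K=0.
\ee
Let $\delta>0$ be the minimum of $\cI_0$ on $S$. Then $U$ vanishes on the open set $\cI_0<\delta$, which contains the cone $K=0$, so $U$ is smooth everywhere. It obeys (\ref{conf}) because $\zeta$ is $B$--invariant. The Casimir function is $\cI=\cI_0+F(\zeta)$.

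We now determine when this system is stable. The set $S'=\zeta(O\cdot S)$ is compact, and
\be
M=G\cdot S=B\cdot S'=\{z:\ \cI_0(z)\ge\delta,\ \zeta(z)\in S'\}
\ee
is closed. Its complement is open and invariant under the free flow, and $U$ vanishes on it. A solution which starts outside $M$ is therefore a free periodic solution and never meets $M$. By uniqueness, a solution which starts in $M$ stays in $M$.

Suppose that
\be\label{pos}
\cI_0+F>0\quad{\rm on}\ S.
\ee
Then $\cI$ has a positive minimum $\delta'$ on $S'$, and hence on $M$. For a solution in $M$, Eq.~(\ref{circ}) gives
\be
\frac{\delta'}{|H|}\le|K|\le|H|,\qquad|D|\le\frac12|H|,\qquad\zeta\in S'.
\ee
These conditions confine both factors of $B\times\Sigma$ to compact sets, so the solution is global and bounded. The bound is uniform on bounded sets of initial data, since $H$ is continuous. The origin is Lyapunov stable, since the motion near it is free.

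Conversely, let $\cI\le0$ at some point of $S$. Then the circle (\ref{circ}) meets the line $K=0$, which would be reached within a time $\pi$. But the solution stays in $M$, where $K\ne0$. It must therefore blow up in finite time. So (\ref{pos}) is necessary and sufficient for stability.

Next we eliminate the momenta. Replace $F$ by $\eps F$, so that (\ref{pos}) holds for small $\eps$, and define
\be
w_0=y,\qquad w_{j+1}=\{w_j,h+U\}.
\ee
Since $h+U$, $D$, $K$ obey (\ref{so}), induction on $j$ gives
\be\label{w}
\{w_j,D\}=(l-j)w_j,\qquad\{w_j,K\}=-j(m+1-j)w_{j-1}.
\ee
Along a solution the $w_j$ thus satisfy the recursion (\ref{rec}). They are the same linear combinations of derivatives of $y$ as in the free theory, and
\be\label{ode}
\Pi y=w_{m+1}(z).
\ee

It remains to check that the map $\Psi:z\mapsto(w_0,\dots,w_m)$ is invertible. It is the identity off the closed set $B\cdot S$, and in particular near $K=0$. By (\ref{act}) and (\ref{w}) it commutes with $B$. It is polynomial in $\eps$ and equals the identity at $\eps=0$. For small $\eps$ we can therefore write $\Psi(\zeta)=b(\zeta)\cdot\psi(\zeta)$ on $\Sigma$, with $b(\zeta)\in B$ and $\psi(\zeta)\in\Sigma$. The map $\psi$ is $C^1$--close to the identity and coincides with it off the compact set $S$, so it is a diffeomorphism of $\Sigma$ (see \cite{Hi}, Ch.~2, Sect.~1). On $B\times\Sigma$ the map $\Psi$ reads $(b_0,\zeta)\mapsto(b_0\,b(\zeta),\psi(\zeta))$. Hence it is a diffeomorphism of the whole phase space, and (\ref{ode}) is a closed equation of order $2n$ for $y$. The flows of the charges (\ref{Q}) map its solutions to solutions and act on $y$ by (\ref{sym}).

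Finally, the interaction is not a disguised free motion. Let $\cI_*$ be the value of $\cI_0$ on the orbit (\ref{mode}). Choose $F=\eps(\cI_0-\cI_*)$ near the compact set swept out in $\Sigma$ by this orbit and its rotations. On the orbit $F=0$ and $d\cI_0=K\,dH_0$, so $dH=(1+\eps)\,dH_0$. Hence
\be
y=y_*\cos\big(3(1+\eps)t\big)
\ee
is an exact solution. For small $\eps\ne0$ it is not $2\pi$--periodic, and no time--independent change of phase space variables turns this system into the free one. Moreover, for every $U\neq0$ the mode energies $E_k$ are not all conserved. Otherwise $\{U,H_0\}=0$, and then (\ref{conf}) and (\ref{so}) give in turn $\{U,h\}=0$, $\{U,D\}=0$ and $U=0$.

We have arrived at the main result. {\it For all $n\ge2$, $d\ge1$ and $N\ge2$, the interaction (\ref{U}) is smooth and preserves the $l$--conformal NH symmetry. It is stable if and only if (\ref{pos}) holds. For any $F$ of the above class and small $\eps$, the system defined by $\eps F$ is stable and is equivalent to equations $\Pi x_a=f_a$ which are invariant under (\ref{sym}). Here $f_a$ are everywhere smooth functions of the relative positions and their derivatives up to order $2n-1$.}

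\vspace{0.5cm}
\noindent
{\bf 4. A Lagrangian model with a conformal mode}\\

\noindent
The interactions (\ref{U}) are given in Hamiltonian form and, as Sect.~2 shows, cannot be analytic. An analytic Lagrangian becomes possible if one adds a conformal mode $\rho>0$ \cite{DFF}, as in \cite{GM3,M}. To couple it dynamically we borrow the auxiliary gauge field of the matrix approach to the Calogero model \cite{Pol}.

Let $r\ge2$ and $A(t)\in so(r)$, and write $(A,A')=-\frac12{\rm tr}\,AA'$. Let $\Lambda$ be a positive definite operator on $so(r)$ which commutes with spatial rotations, and let $\gamma>0$. Consider
\be\label{LA}
L=-\frac12\,y\cdot\Pi_Ay+\frac12(\dot\rho^2-\rho^2)-\frac\gamma{\rho^2}+\frac12\rho^2(A,\Lambda A),
\ee
where $\Pi_A$ is obtained from $\Pi$ by the substitution $\frac d{dt}\to\frac d{dt}-A$. We supplement the conformal transformations in (\ref{sym}) by
\be
\delta\rho=\xi\dot\rho-\tfrac12\dot\xi\rho,\qquad\delta A=\xi\dot A+\dot\xi A.
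\ee
Put $y=Rv$, where $R\in SO(r)$ solves $\dot R=AR$ and transforms as $\delta R=\xi\dot R$. Then $y\cdot\Pi_Ay=v\cdot\Pi v$, so the first term in (\ref{LA}) is invariant up to a total derivative. The next two terms are the usual conformal mechanics in a harmonic trap. The last term $L'$ varies by $\frac d{dt}(\xi L')$. Together with the free center of mass, the model thus has the full $l$--conformal NH symmetry.

Up to a total derivative, the first term in (\ref{LA}) is equivalent to
\be
\frac12\sum_{j=0}^m(-1)^jz_{m-j}\cdot(\dot z_j-Az_j)-H_0 .
\ee
Indeed, the equations for $z_1,\dots,z_m$ are the covariant form of (\ref{rec}) and determine these variables algebraically, after which the variation of $z_0$ gives $-\Pi_Ay$. In this form $A$ enters through $-(A,J)$, where $J=\sum_j(-1)^jz_{m-j}z_j^T$ generates the simultaneous $SO(r)$ rotations of all $z_j$. Eliminating $A=\Lambda^{-1}J/\rho^2$, one obtains
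\be
H=H_0+\frac12(p_\rho^2+\rho^2)+\frac W{\rho^2},\qquad W=\gamma+\frac12(J,\Lambda^{-1}J).
\ee
Each $E_k$ is $SO(r)$--invariant and commutes with $H_0$, so it is conserved. Therefore
\be\label{E}
{\cal E}=\sum_{k=1}^nE_k+\frac12(p_\rho^2+\rho^2)+\frac W{\rho^2}
\ee
is conserved as well. It is positive and has compact sublevel sets. The use of such an integral in place of the energy follows \cite{KLS,DMV}.

The coupling acts in both directions. The mode obeys $\ddot\rho+\rho=2W/\rho^3$, where the constant $W$ is set by the oscillators, while the free motion of the oscillators is rotated with the angular velocity $A$. For $\Lambda=1$ the rotation accumulated in a time $2\pi$ is $\exp(2\pi J/\sqrt{2W})$, so the motion is in general not periodic.

Thus, {\it for $d(N-1)\ge2$ the Lagrangian (\ref{LA}) defines a stable interacting system with the $l$--conformal NH symmetry and the positive integral of motion (\ref{E}).}

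\vspace{0.5cm}
\noindent
{\bf 5. Runaway solutions for conformal potentials}\\

\noindent
Let us turn to the models of \cite{B},
\be\label{pot}
\Pi y=-\nabla V(y).
\ee
Here $V\not\equiv0$ is rotation invariant, homogeneous of degree $-1/l$, and smooth on an open rotation invariant cone in $\R^r\setminus\{0\}$. For $l=\frac12$ a repulsive potential of this kind gives the stable Calogero model. We show that the situation is different for every $l\ge\frac32$.

First, the singularity at the origin is always reached by some solution. Choose $c$ with $V(c)\ne0$, so that $\nabla V(c)\ne0$ by Euler's identity. For a continuous function $\phi$ on $(0,t_0]$ with finite norm $\|\phi\|=\sup t^{1+1/l}|\phi(t)|$, define
\be
y(t)=tc-\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}\int_s^{t_0}\phi(s')\,ds'\,ds .
\ee
The integral converges because $l>1$. One has $y^{(2n)}=\phi$, and the derivatives of $y-tc$ of order $j<m$ are $O(\|\phi\|\,t^{m-j-1/l})$. In particular $y/t-c=O(\|\phi\|\,t)$. Eq.~(\ref{pot}) becomes the fixed point problem
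\be
\phi=-t^{-1-1/l}\,\nabla V(y/t)-\big(\Pi y-y^{(2n)}\big),
\ee
whose last term contains derivatives of order less than $m$. For small $t_0$ the right hand side maps the ball $\|\phi\|\le2|\nabla V(c)|$ into itself with a Lipschitz constant $O(t_0)$. Its fixed point gives a solution with $y^{(m)}\sim l\,t^{-1/l}\,\nabla V(c)$ as $t\to0$. After time reversal, this solution blows up in finite time.

One might hope that solutions which avoid the singularities are bounded. To see that they are not, assume that $V$ has a {\it central configuration} $c$ with $V(c)\ne0$, that is,
\be\label{cc}
\nabla V(c)=-\lambda c,\qquad\lambda=\frac{V(c)}{l|c|^2}\ne0 .
\ee
Assume also that the $N-1$ vectors forming $c$ lie in an even--dimensional subspace of $\R^d$, for example in a plane. Both assumptions hold for $d\ge2$ whenever $V$ is $O(d)$--invariant, has constant sign, is smooth away from collisions and tends to infinity at them. Indeed, $|V|$ then has a minimum among the configurations with $|y|=1$ on a fixed line, and by reflection symmetry this minimum obeys (\ref{cc}). Examples are the Calogero--type potential of \cite{B} and
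\be\label{pair}
V=\sum_{a<b}g_{ab}\,|x_a-x_b|^{-1/l}
\ee
with all $g_{ab}$ positive or all negative.

Identify the even--dimensional subspace with a complex vector space and put $y=q(t)\,c$ with complex $q$. By homogeneity and rotation invariance, (\ref{pot}) reduces to
\be\label{q}
\Pi q=\lambda\,|q|^{-2-1/l}\,q .
\ee
Rescaling $q$ changes $\lambda$ by an arbitrary positive factor. Let
\be
P(\nu)=\prod_{k=1}^n(\omega_k^2-\nu^2).
\ee
Then $q=e^{i\nu t}$ is a circular orbit of (\ref{q}) with $\lambda=P(\nu)$. We take
\be\label{int}
1<\nu<2\quad{\rm if}\ \lambda<0,\qquad\qquad3<\nu<4\quad{\rm if}\ \lambda>0,\ n\ge3,
\ee
so that $P(\nu)$ has the required sign and $\nu<m$. The remaining case, $\lambda>0$ and $n=2$, is treated at the end of the section.

The idea is to look for nearby solutions which repeat themselves after a time $\pi$ up to a rotation and a hyperbolic conformal transformation. A related drift near relative equilibria, for compact symmetry groups, was studied in \cite{Pat}. Let $\Phi_\sigma$ be the flow of the vector field $\cos2t\,\partial_t$. For $|\eps|<1$ put
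\be\label{tau}
\tau(s)=\Phi_{\eps s}(s),\qquad\tau'(s)=(1+\eps\cos2s)\,\Phi'_{\eps s}(s)>0 .
\ee
The second formula uses $\cos2\Phi_\sigma(s)=\Phi_\sigma'(s)\cos2s$. The function $\tau$ is odd and $|\tau(s)-s|<\frac\pi2$, so it is a diffeomorphism of $\R$. It satisfies $\tau(s+\pi)=\Phi_{\eps\pi}(\tau(s))+\pi$. Define $p$ and the operator $\Pi_\eps$ by
\be\label{pe}
q(\tau(s))=\tau'(s)^l\,p(s),\qquad(\Pi_\eps p)(s)=\tau'(s)^{l+1}(\Pi q)(\tau(s)).
\ee
This is a real differential operator of order $2n$ with leading coefficient one. It depends smoothly on $\eps$ and commutes with $s\to-s$. By (\ref{cov}), applied to $\Phi_{\eps\pi}+\pi$, its coefficients are $\pi$--periodic. Eq.~(\ref{q}) takes the same form for $p$, with $\Pi_\eps$ in place of $\Pi$.

We seek $p=e^{i\nu s}(1+v)$, where $v=\sum_kv_ke^{2iks}$ has real coefficients $v_k$. Let ${\cal H}^j$ be the Sobolev space of order $j$ of such functions, and let $\langle v,v'\rangle=\sum_kv_kv'_k$. We have to find zeros of
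\be
\cF(v,\nu,\eps)=e^{-i\nu s}\,\Pi_\eps\big[e^{i\nu s}(1+v)\big]-P(\nu)\,|1+v|^{-2-1/l}(1+v),
\ee
which is a smooth map from ${\cal H}^{2n}$ to ${\cal H}^0$ near $v=0$. One has $\cF(0,\nu,0)=0$, and the linearization in $v$ at this point is the symmetric operator
\be
(\cL v)_k=\frac{P(\nu)}m\Big[(mR_k+1)v_k+(m+1)v_{-k}\Big],\qquad R_k=\frac{P(\nu+2k)}{P(\nu)}.
\ee
It is invertible on the mode $k=0$. On the pair of modes $\pm k$ it is invertible if and only if
\be
\Delta_k=(mR_k+1)(mR_{-k}+1)-(m+1)^2\ne0 .
\ee

Let us find the kernel of $\cL$. The zeros of $P$ are equally spaced, which gives
\be\label{shift}
(\nu-m)P(\nu+2)=(\nu+m+2)P(\nu).
\ee
Put $\alpha=\frac12(m+\nu)$ and $\beta=\frac12(m-\nu)$. These are not integers, and (\ref{int}) implies $\alpha>2$ and $0<\beta<\alpha<\beta+4$. For $k\ge1$, Eq.~(\ref{shift}) yields
\be
R_k=\prod_{i=0}^{k-1}\frac{\alpha+i+1}{i-\beta},\qquad R_{-k}=\prod_{i=0}^{k-1}\frac{\beta+i+1}{i-\alpha}.
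\ee
For $k=1$ both numbers are negative, and
\be\label{k1}
m|R_1|-1=(m+1)\frac\alpha\beta,\qquad m|R_{-1}|-1=(m+1)\frac\beta\alpha .
\ee
So $\Delta_1=0$, and the null vector is
\be
\eta=(\nu-m)e^{2is}-(\nu+m)e^{-2is}.
\ee
For $k=2$ one has $R_{-2}>0$. If $\beta<1$, then $R_2<-1$ and $\Delta_2<0$. If $\beta>1$, then $R_2R_{-2}>1$ and
\[
\Delta_2\ge\big(m\sqrt{R_2R_{-2}}+1\big)^2-(m+1)^2>0 .
\]
For $k\ge3$ one has $|R_k|>|R_1|$, since every factor in $R_k$ exceeds one in modulus. Also $|R_{-k}|>|R_{-1}|$, because $(\beta+2)(\beta+3)>(\alpha-2)(\alpha-1)$ and $\beta+i+1>|i-\alpha|$ for $i\ge3$. By (\ref{k1}),
\[
|mR_k+1|\,|mR_{-k}+1|>(m|R_1|-1)(m|R_{-1}|-1)=(m+1)^2,
\]
and so $\Delta_k\ne0$. Since $|R_{\pm k}|$ grows like $k^{2n}$, the operator $\cL$ is Fredholm. Its kernel and cokernel are both spanned by $\eta$.

By the implicit function theorem, the system
\be\label{LS}
\cF(v,\nu,\eps)=\kappa\,\eta,\qquad\langle\eta,v\rangle=0
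\ee
has a unique small solution $v(\nu,\eps)$, $\kappa(\nu,\eps)$ for small $\eps$, locally in $\nu$. It is smooth and vanishes at $\eps=0$. Hence $\kappa=\eps\tilde\kappa$ with smooth $\tilde\kappa$. Differentiating (\ref{LS}) in $\eps$ gives
\be
\langle\eta,\eta\rangle\,\tilde\kappa(\nu,0)=\langle\eta,\partial_\eps\cF(0,\nu,0)\rangle .
\ee

To compute the right hand side, note that $\tau=s+\eps f+O(\eps^2)$ with $f=s\cos2s$. From (\ref{pe}),
\be\label{var}
\partial_\eps\Pi_\eps\big|_{\eps=0}=\big(f\partial_s+(l+1)f'\big)\Pi-\Pi\big(f\partial_s-lf'\big).
\ee
If $f$ is replaced by $e^{i\theta s}$, this operator sends $e^{i\nu s}$ to $i\,\Theta(\theta)e^{i(\nu+\theta)s}$, where
\be
\Theta(\theta)=\big(\nu+(l+1)\theta\big)P(\nu)-(\nu-l\theta)P(\nu+\theta).
\ee
By (\ref{shift}), $\Theta(\pm2)=0$. Since $se^{i\theta s}=-i\partial_\theta e^{i\theta s}$, it follows that
\be
\partial_\eps\cF(0,\nu,0)=\tfrac12\Theta'(2)e^{2is}+\tfrac12\Theta'(-2)e^{-2is}.
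\ee
Using (\ref{shift}) and its derivative, one finds the first of the relations
\be
\begin{aligned}
(\nu-m)\Theta'(2)&=(m+1)(2+\nu)P-\big(\nu^2+2\nu-m(m+2)\big)P',\\
-(\nu+m)\Theta'(-2)&=(m+1)(2-\nu)P+\big(\nu^2-2\nu-m(m+2)\big)P'.
\end{aligned}
\ee
The second follows from it by $\nu\to-\nu$. Adding them, we get
\be\label{obs}
\langle\eta,\partial_\eps\cF(0,\nu,0)\rangle=2\,(2nP-\nu P')=-4P(\nu)\sum_{k=1}^n\frac{\omega_k^2}{\nu^2-\omega_k^2}.
\ee

The sum in (\ref{obs}) has negative derivative between its poles, and it tends to $+\infty$ as $\nu$ decreases to $1$ or to $3$. At $\nu=2$ it is at most $\frac13-\frac95<0$. At $\nu=4$ and for $n\ge3$ it is at most $\frac1{15}+\frac97-\frac{25}9<0$. It therefore has a simple zero $\nu_*$ in each interval (\ref{int}). A second application of the implicit function theorem gives $\nu(\eps)$ with $\nu(0)=\nu_*$ and $\tilde\kappa(\nu(\eps),\eps)=0$.

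For each small $\eps>0$ we have thus obtained a solution $p$ whose modulus is $\pi$--periodic and close to one. By (\ref{pe}), the corresponding solution $q$ of (\ref{q}) is defined on the whole axis and never vanishes. The points $t_j=-\frac\pi4+j\pi$ are fixed by $\Phi_\sigma$, and $\Phi'_\sigma(t_j)=e^{2\sigma}$. Eqs.~(\ref{tau}) and (\ref{pe}) then give
\be
|q(t_j)|=|p(-\tfrac\pi4)|\;e^{m\eps t_j}.
\ee
As $\eps\to0$, the initial data of these runaway solutions tend to those of the circular orbit.

Concluding this section, let us treat the quartic oscillator with $\lambda>0$. Here real positive $q$ suffices, so the argument also applies in $d=1$. We use the reduction to an elliptic function \cite{B,FM} and Hermite's method for the Lam\'e equation \cite{WW}. Normalize $\lambda=9$ and let $u(s)$ be the periodic solution of
\be
u''=3-3u^2,\qquad u'^2=2(1+3u-u^3)=2(u_1-u)(u-u_2)(u-u_3),
\ee
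where $u_3<u_2<0<u_1$. It oscillates between $u_2$ and $u_1$ with a period $T$, and has two simple zeros per period.

The function $u$ solves the linear equation $k'''+4uk'+2u'k=0$, whose solutions are the quadratic forms in solutions of $\psi''+u\psi=0$. As $u$ changes sign, $u=\psi_+\psi_-$ with real independent solutions $\psi_\pm$. Their zeros interlace, so each has one zero per period, and $\psi_\pm(s+T)=-\chi^{\pm1}\psi_\pm(s)$ with $\chi>0$. Let $w=\psi_+'\psi_--\psi_+\psi_-'\ne0$. Integrating $(\ln|\psi_+/\psi_-|)'=w/u$ over a period, we find
\be
\ln\chi=w\;{\rm p.v.}\!\int_{u_2}^{u_1}\frac{du}{u\sqrt{2(u_1-u)(u-u_2)(u-u_3)}}.
\ee
This principal value would vanish if the factor $(u-u_3)^{-1/2}$ were replaced by its value at $u=0$. The factor is strictly decreasing, so the actual integral is negative. Hence $\chi\ne1$, and we label the solutions so that $\chi>1$.

Now put
\be
\varrho^2=\frac{\psi_+^2+\psi_-^2}{|w|},\qquad t(s)=\int\frac{ds}{\varrho^2},\qquad q(t(s))=\varrho^{-3}=t'(s)^{3/2}.
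\ee
Then $\psi_\pm$ are linear combinations of $\varrho\cos t$ and $\varrho\sin t$. The time $t$ grows by $\pi$ between consecutive zeros of $\psi_+$, so it covers the whole axis. Transform $\Pi$ as in (\ref{pe}), with $\tau=t(s)$. The result is the operator with leading coefficient one which annihilates the cubic forms in $\psi_\pm$, namely
\be
\partial_s^4+10u\,\partial_s^2+10u'\partial_s+3u''+9u^2 .
\ee
It sends $p=1$ to $9$, which means that $\Pi q=9q^{-5/3}$. From one zero of $\psi_+$ to the next, $\varrho$ is divided by $\chi$, and so $q$ is multiplied by $\chi^3$.

We conclude that {\it for $n\ge2$ every nonzero conformal potential has a solution which blows up in finite time. If the potential has a central configuration (\ref{cc}) in an even--dimensional subspace, it also has a solution which exists for all times, never meets a singularity, and grows exponentially along a sequence of times with step $\pi$. This applies to all potentials (\ref{pair}) with couplings of one sign in $d\ge2$.}

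\vspace{0.5cm}
\noindent
{\bf 6. Discussion}\\

\noindent
We have extended the $l$--conformal NH symmetry of the PU oscillator to interacting systems and shown that it is compatible with stable classical dynamics, for every half--integer $l\geq\frac32$ and in every dimension. Stability cannot be achieved with a potential. It can be achieved with derivative couplings.

The difference between the two cases is the sign of the Casimir function. When $\cI>0$, the conformal charges keep $K$ away from zero and so control the noncompact group $B$. The interactions of Sect.~3 act only in this region. A potential depends on positions alone and cannot be confined to it. It also acts on the motions with $\cI<0$, which can drift along a hyperbolic subgroup of $SL(2,\R)$.

Several questions remain. The models of Sect.~3 follow from a phase space action, and the model of Sect.~4 needs an extra variable. We have not determined which Lagrangians $L(x,\dot x,\dots,x^{(n)})$ in the positions alone are both invariant and stable. For potentials, we have not shown that the runaway solutions fill a set of positive measure, and potentials without a central configuration are covered only by the blow--up statement. The quantization of (\ref{LA}), for which (\ref{E}) is a natural starting point, is also worth studying.

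\end{document}
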